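\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\pball}{\mathfrak{B}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ep}{\epsilon}
\newcommand{\na}{\nabla}
\newcommand{\vol}{\mathrm{Vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{cov}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{Polylogarithmic volume estimates for the singular strata\\ of mean curvature flows}
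\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to the value of an exponent, how the size of the quantitative singular strata of a mean-convex mean curvature flow in $\R^{n+1}$ depends on the stratification parameter $\ep$. For every $j\le n-2$, the $j$-dimensional Minkowski content of the $j$-th stratum is uniformly bounded by a power of $|\log\ep|$, and there are flows for which it is at least a multiple of $|\log\ep|^{1/2}$.
\end{abstract}

\section{Introduction}

Hypersurfaces $M_t\subset\R^{n+1}$, $n\ge2$, move by mean curvature flow when their normal velocity is the mean curvature vector,
\[
(\partial_tx)^\perp=\mathbf H .
\]
A closed hypersurface becomes singular in finite time, and its evolution can be continued as a level set flow $\MM=\{M_t\}_{t\ge0}$ \cite{CGG,ES}. When $M_0$ is mean-convex, the flow passes exactly once through each point of the enclosed domain. Thus $M_t=\{u=t\}$, where the \emph{arrival time} $u$ solves
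\begin{equation}\label{eq:arrival}
\Delta u-\frac{\na^2u(\na u,\na u)}{|\na u|^2}+1=0 .
\end{equation}
The singular set $\MS$ consists of the points $(x,u(x))$ with $\na u(x)=0$ \cite{CM16b}.

By the work of White \cite{Wh00,Wh03,Wh15}, each tangent flow at a singular point is a shrinking cylinder $\R^k\times S^{n-k}$ of multiplicity one, and by Colding and Minicozzi \cite{CM15} it is unique. The points with $k\le j$ form the stratum $\MS^j$. It has parabolic Hausdorff dimension at most $j$ \cite{Wh97} and is rectifiable \cite{CM16a}. Cheeger, Haslhofer and Naber \cite{CHN} introduced quantitative strata and estimated their volume with an arbitrarily small loss in the exponent. We use the version due to Fang and Li \cite{FL}.

\begin{defn}
A point $X=(x,t)\in\MM$ is \textbf{$(k,\ep,s)$-cylindrical}, $0\le k\le n$, if there is a rotation $\Sigma$ of $\R^k\times S^{n-k}(\sqrt{2(n-k)})$, a hyperplane if $k=n$, such that for all $s'\in[\ep s,\ep^{-1}s]$ the part of $(M_{t-s'^2}-x)/s'$ in $B_{1/\ep}$ is a graph over $\Sigma$ of $C^{[1/\ep]}$-norm at most $\ep$. The set $\MS^j_{\ep,r}$ consists of the points which are not $(k,\ep,s)$-cylindrical for any $k>j$ and $s\in[r,1)$, and $\MS^j_\ep:=\bigcap_{r>0}\MS^j_{\ep,r}$.
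\end{defn}

Let $\mathcal E(n,\alpha,\Lambda)$ be the class of level set flows whose initial hypersurface is smooth, closed, mean-convex, $\alpha$-noncollapsed and of entropy at most $\Lambda$. For such flows, and for points $X$ with time coordinate $\tf(X)>2$, Fang and Li \cite[Theorem 1.2]{FL} proved that
\begin{equation}\label{eq:FL}
\vol\big(\pball_r(\MS^j_{\ep,r})\cap\pball(X,1)\big)\le C(n,\alpha,\Lambda,\ep)\,r^{n+3-j},
\qquad
\mathscr H^j_P\big(\MS^j_\ep\cap\pball(X,1)\big)\le C(n,\alpha,\Lambda,\ep)
\end{equation}
for all $r\in(0,1)$; see Subsection \ref{sub:not} for the notation. Their constant comes from compactness arguments, and its dependence on $\ep$ is not estimated. This does not matter for $j=n-1$, since $\MS^{n-1}_\ep=\MS$ for small $\ep$. For $j\le n-2$ one only has $\MS^j=\bigcup_{\ep>0}\MS^j_\ep$, so the size of the stratum is governed by the growth of the constant as $\ep\to0$. Our main result is that this growth is polylogarithmic.

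\begin{thm}\label{thm:main}
There are constants $C$ and $N$, depending only on $n,\alpha,\Lambda$, with the following property. Let $\MM\in\mathcal E(n,\alpha,\Lambda)$, $0\le j\le n-2$, $\ep\in(0,1/2)$ and $\tf(X)>2$.
\begin{enumerate}[label=(\alph*)]
\item For all $r\in(0,1)$,
\[
\vol\big(\pball_r(\MS^j_{\ep})\cap\pball(X,1)\big)\le C|\log\ep|^N r^{n+3-j}.
\]
In particular, $\mathscr H^j_P(\MS^j_\ep\cap\pball(X,1))\le C|\log\ep|^N$.
\item For all $0<r\le\exp(-\ep^{-N})$,
\[
\vol\big(\pball_r(\MS^j_{\ep,r})\cap\pball(X,1)\big)\le C\ep^{-N}r^{n+3-j}.
\]
\end{enumerate}
\end{thm}

For the remaining values of $r$, the estimate in (b) holds trivially with the constant $C\exp(C\ep^{-N})$. A power of $\ep$ cannot be avoided in (b). Indeed, on a shrinking sphere every point with $H\ge C\ep/r$ belongs to $\MS^0_{\ep,r}$, so the volume is at least $c\ep^{-n-2}r^{n+3}$. Our second result shows that a power of $|\log\ep|$ cannot be avoided in (a). In particular, the uniform bound for the top stratum fails for every lower stratum.

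\begin{thm}\label{thm:example}
There are $\alpha,\Lambda,c>0$, depending only on $n$, such that for all $0\le j\le n-2$ and $\ep\in(0,c)$ one can find $\MM\in\mathcal E(n,\alpha,\Lambda)$ and $X$ with $\tf(X)>2$ and
\[
\mathscr H^j_P\big(\MS^j_\ep\cap\pball(X,1)\big)\ge c|\log\ep|^{1/2}.
\]
\end{thm}

We deduce Theorem \ref{thm:main}(a) from an estimate which does not depend on how closeness to a cylinder is measured. Let $\Theta(X,\rho^2)$ be the Gaussian density ratio at scale $\rho$, and let $\Theta_k$ be the entropy of $\R^k\times S^{n-k}$. The set
\[
\MS^j[\rho]:=\{X\in\MS\mid \Theta(X,\rho^2)\le\bar\Theta_j\},\qquad \bar\Theta_j:=\tfrac12(\Theta_j+\Theta_{j+1}),
\]
consists of the points which can already be recognized at scale $\rho$ as points of $\MS^j$. It increases to $\MS^j$ as $\rho\to0$. Applying \eqref{eq:FL} in balls of radius $\rho$ bounds its measure by $C\rho^{-(n-1-j)}$. We replace this power by a double logarithm.

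\begin{thm}\label{thm:loglog}
With $\MM,j,X,C,N$ as in Theorem \ref{thm:main}, for all $\rho\in(0,e^{-3})$ and $r\in(0,1)$,
\[
\vol\big(\pball_r(\MS^j[\rho])\cap\pball(X,1)\big)\le C(\log|\log\rho|)^N r^{n+3-j}.
\]
\end{thm}

For $j=0$ this says that, if the spherical singularities in $\pball(X,1)$ are ordered by the scale at which they can be recognized, then the $i$-th one has scale at most $\exp(-\exp(ci^{1/N}))$ for $i\ge C$.

There has been much related work since \cite{FL}. Huang and Jiang \cite{HJ} bounded the $\mathscr H^1_P$-measure of the singular set in $\R^3$ without mean-convexity. Sun, Wang and Xue \cite{SWX} placed the degenerate cylindrical singularities in $C^{2,\beta}$ submanifolds. Daniels-Holgate, Hershkovits and Sz\'ekelyhidi \cite{DHS} showed that a generic mean-convex flow has finitely many singularities. Fang, Han and Wang \cite{FHW} showed that if all axes have dimension at most one, then $\MS$ consists of finitely many points and analytic circles. The last two results are qualitative, and by Theorem \ref{thm:example} the number of points is not bounded in terms of $n,\alpha,\Lambda$. Our estimates are uniform and allow axes of any dimension. We do not find the best exponent $N$, and we do not decide whether $\mathscr H^j_P(\MS^j)$ is finite for each individual flow.

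The proof of Theorem \ref{thm:main} has three ingredients.

The first is a stability theory for \eqref{eq:arrival} which is valid through singularities (Proposition \ref{prop:growth} and Theorem \ref{thm:stab}). It rests on a non-concentration estimate, in the spirit of the $L^2$ estimates in \cite{SWX}, and on the blow-up method of Simon \cite{Si}. Across $T$ scales it loses only a power of $T$. The reason is the Riccati equation for the neutral modes, familiar from \cite{ADS,SX,BL}, which we derive in the form needed here. As a consequence, $\MS^j[\rho]$ lies on boundedly many Lipschitz graphs in each ball of radius $|\log\rho|^{-C}$.

The second is an algebraic approximation theorem (Theorem \ref{thm:alg}). By the Lyapunov--Perron method with holomorphic dependence on the base point, we find a semialgebraic set of complexity $L^C$ which contains the critical set of $u$ and is contained in $\{|\na u|\le e^{-L}\}$. A different holomorphic extension, along the axis of a neck, is used in \cite{FHW}.

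The third is the covering argument of Vitushkin and Yomdin \cite{YC} for semialgebraic sets. By the first ingredient it is enough to take $L$ comparable to $\log|\log\rho|$, which explains the double logarithm.

Section \ref{sec:pre} collects facts about arrival times and their linearization. Section \ref{sec:stab} contains the stability theory, and Section \ref{sec:alg} the algebraic approximation theorem. Theorems \ref{thm:main} and \ref{thm:loglog} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:example} in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

In this section, we introduce the classes of functions used below and prove a compactness lemma for them.

\subsection{Notations and conventions}\label{sub:not}

Spacetime carries the distance $\max\{|x-x'|,|t-t'|^{1/2}\}$. We write $\pball(X,r)$, $\pball_r(\cdot)$ and $\mathscr H^j_P$ for the corresponding balls, neighborhoods and Hausdorff measures, and $\vol=\mathscr H_P^{n+3}$. Euclidean balls are denoted by $B_s(z)$, and $B_s=B_s(0)$. The positive constants $C,c$ depend only on $n,\alpha,\Lambda$ and may change from line to line. The constants $C',c'$ may also depend on the particular solution under discussion.

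The ratio $\Theta(X,s^2)$ is nondecreasing in $s$ and at most $\Lambda$ \cite{Hu90}. We have $\sqrt2<\Theta_0<\dots<\Theta_{n-1}<2$ \cite{St}, and we put $\Theta_n=1$. By the entropy bound,
\begin{equation}\label{eq:dens}
|\Theta(X,s^2)-\Theta_k|\le C\ep\quad\text{if $X$ is $(k,\ep,s)$-cylindrical.}
\end{equation}

By a \emph{cylinder} we also mean its arrival time
\[
q(z)=-\frac{|x|^2}{2m},\qquad z=(x,y)\in V^\perp\times V,\qquad \dim V=k=n-m\le n-1 ,
\]
and we call $V$ its axis. For a function $W$ on $B_1$ and $\kappa\in\{1,2\}$, we set
\[
\|W\|_s:=\sup_{B_s}|W|,\qquad
[W]_{\kappa,s}:=s^{-\kappa}\sup_{s\le s'\le1}(s/s')^{p_\kappa}\|W\|_{s'},\qquad
p_1=\tfrac32,\quad p_2=2+\tfrac1n .
\]
Note that $[W]_{\kappa,s'}\le(s/s')^\kappa[W]_{\kappa,s}$ for $s'\le s$. For polynomials, $|P|:=\|P\|_1$.

\subsection{Arrival times}

The arrival time $u_\MM$ of $\MM\in\mathcal E(n,\alpha,\Lambda)$ is twice differentiable, and at a critical point it has the Hessian of a cylinder \cite{CM16b}. By \cite[Theorem 1.8]{HK}, if $H\le1/r$ at a point with $\tf\ge r^2$, then the flow is smooth, with $|\na^lA|\le C_lr^{-l-1}$, in a backward parabolic ball of radius $cr$. Since $H=1/|\na u_\MM|$, the Hessian of $u_\MM$ is bounded by $C$ wherever $u_\MM>1/2$ and $|\na u_\MM|<1/2$.

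Fix a small $r_0=r_0(n,\alpha)$. Let $\UU$ be the closure in $C^1(B_1)$ of the set of functions
\[
z\mapsto r^{-2}u_\MM(x_0+rz)+\mathrm{const},\qquad |\na u_\MM(x_0)|\le r\le r_0,\quad B_r(x_0)\subset\{u_\MM>1/2\},
\]
and of the functions obtained in the same way from cylinders. Every $x_0$ with $u_\MM(x_0)\ge3/4$ and $|\na u_\MM(x_0)|\le r_0$ is allowed with $r=r_0$. The class $\UU$ is preserved by rotations, and by rescaling to a subball $B_s(a)$ with $|\na u(a)|\le s$. Rescalings by a fixed factor, such as $r_0$ or $1/2$, will not be mentioned.

For $u\in\UU$ we write $g:=|\na u|$. If $u(0)=0$, we measure the distance to cylinders by
\[
d_q(s):=s^{1/n}+[u-q]_{2,s},\qquad d(s):=\min_qd_q(s),\qquad d_i:=d(e^{-i}).
\]
We use the following three known facts.
\begin{enumerate}[label=(U\arabic*)]
\item We have $|\na^2u|\le C$. Where $g>0$, we have $|\na^lu|\le C^l(l!)^2g^{2-l}$ for all $l\ge2$.
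\item If $u_i\in\UU$, $s_i\to0$, $u_i(0)=o(s_i^2)$ and $\na u_i(0)=o(s_i)$, then a subsequence of $s_i^{-2}u_i(s_i\cdot)$ converges in $C^1_{\rm loc}(\R^{n+1})$. We call the limit $u_\infty$ a \emph{model}. Its superlevel sets are convex, $u_\infty\le0=u_\infty(0)$, and $\na u_\infty\ne0$ on $\{u_\infty<0\}$.
\item If $u(0)=0$ and $\delta>0$, then $d_i\le\delta$ for all but $C(\delta)$ of the indices $i\ge0$ with $e^{-i}\ge g(0)$. If $u$ comes from a flow and $d_q(s)$ is small, then the density ratio at the corresponding scale is close to the entropy of $q$.
\end{enumerate}
Fact (U1) follows from the curvature estimate above, the interior Gevrey regularity of analytic parabolic equations \cite{Fr,KN}, and the implicit function theorem in Gevrey classes. Fact (U2) is \cite[Theorem 1.11]{HK}: an ancient noncollapsed flow is convex and is smooth until it becomes extinct. Fact (U3) is the rigidity statement \cite[Proposition 2.7]{FL}. Indeed, the density ratio is almost constant around all but boundedly many scales, and a blow-up at such scales is self-similar. It is not a plane, since the rescaled arrival times are bounded in $C^{1,1}$. The large radii in $[u-q]_{2,s}$ are harmless because $\|u\|_{s'}\le Cs'^2$.

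\subsection{The linearized equation}

On $\{g>0\}$ let $\nu=\na u/g$. The linearization of \eqref{eq:arrival} at $u$ is
\[
\LL w=\LL_uw:=\Delta w-\na^2w(\nu,\nu)+b\cdot\na w,\qquad b:=-\frac2g(\na^2u\cdot\nu)^\top,
\]
where $\top$ denotes the part tangent to the level set. Equivalently, $\LL=\Delta_{M_t}+b\cdot\na-\partial_t$, so $\LL$ is parabolic with time $t=u$. Differentiating \eqref{eq:arrival} gives $\LL\partial_\ee u=0$ for every vector $\ee$. Hence
\begin{equation}\label{eq:Lg}
|b|\le\frac Cg,\qquad \LL u=-1,\qquad \LL g=\frac1g\big|\na^2u|_{\nu^\perp\times\nu^\perp}\big|^2\ge\frac1{ng}.
\end{equation}

Let $Z_\tau$ be the diffusion generated by $\LL$ on $B_1\cap\{g>0\}$, killed on leaving this set. For H\"older continuous $f$ with compact support in that set, put $Sf(z):=-\E_z\int f(Z_\tau)\,d\tau$. Thus $S$ is the Dirichlet Green operator. We have $\LL Sf=f$, and $S\LL w=w$ if $w$ has compact support. By Dynkin's formula, $|Sf|$ can be compared with nonnegative functions $\varphi$ satisfying $\LL\varphi\le-|f|$, with no boundary condition on $\{g=0\}\cup\partial B_1$. Since $u(Z_\tau)=u(z)-\tau$, the operator $S$ is \emph{causal}: the values of $Sf$ on $\{u\le t\}$ depend only on those of $f$ there.

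\begin{defn}
A \textbf{perturbation} of $u\in\UU$ with source $f$ is a function $W$ of one of the following kinds, or a rescaling of one:
\begin{itemize}
\item[(N)] $W=v-u$ with $v\in\UU$, and $f=0$;
\item[(L1)] $W=\partial_\ee u-\mathrm{const}$, and $f=0$;
\item[(L2)] $W=Sf$;
\item[(L3)] $u$ is a model, $W$ is a bounded solution of $\LL W=0$ on $B_1\cap\{u<0\}$, and $f=0$.
\end{itemize}
We put $\eta_W(s):=[W]_{2,s}$ in case (N), and $\eta_W(s):=0$ otherwise.
\end{defn}

\begin{lem}[Non-concentration]\label{lem:noncon}
Let $W$ be a perturbation, $B=\bar B_R(z_0)\subset B_1$ and $\gamma\in(0,1)$. Put $\eta=R^{-2}\sup_B|W|$ in case (N), and $\eta=0$ otherwise. Then
\[
|W(z_0)|\le\sup_{B\cap\{g\ge\gamma R\}}|W|+C(\gamma+\sqrt\eta)\Big(\sup_B|W|+R^2\sup_B|f|\Big),
\]
where the supremum over the empty set is zero.
\end{lem}

\begin{proof}
Let $K$ be a large constant. We may assume that $g(z_0)<\gamma R$ and that $\gamma,\eta$ are small.

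In cases (L2) and (L3), let $\varphi=|z-z_0|^2+KR(\gamma R-g)$. By \eqref{eq:Lg}, on $B\cap\{0<g<\gamma R\}$ we have
\[
\LL\varphi\le2n+CR/g-KR/(ng)\le-1 .
\]
The claim follows by comparing $|W|$ with $\sup_{B\cap\{g\ge\gamma R\}}|W|+(R^{-2}\sup_B|W|+\sup_B|f|)\varphi$. In case (L3), the set $\{g=0\}$ is the final time slice and needs no boundary condition.

In case (N), let $(u_1,u_2)$ be $(v,u)$ or $(u,v)$. Put $r=K\eta R$ and $D=B_{R/2}(z_0)\cap\{g<\gamma R\}$. By interpolation, both gradients are at most $(\gamma+C\sqrt\eta)R$ within distance $r$ of $D$. We maximize
\[
u_1(z)-u_2(z')-8\eta|z-z_0|^2\qquad\text{over } z\in\bar D,\ |z-z'|\le r .
\]
If the maximum occurs with $z\in\partial D$, then
\[
(u_1-u_2)(z_0)\le(u_1-u_2)(z)-8\eta|z-z_0|^2+r(\gamma+C\sqrt\eta)R ,
\]
which gives the claim.

Suppose instead that $z\in D$. The point $z'$ minimizes $u_2$ on $\bar B_r(z)$. It is not critical, since by (U3) a blow-up there would be a cylinder which is nonnegative on a half-space. Hence $\omega=(z-z')/r$ is a unit vector, $\na u_2(z')=\mu\omega$ with $0<\mu\le R$, and $\na u_1(z)=\mu\omega+16\eta(z-z_0)$. For a unit vector $\ee\perp\omega$, move $z$ with constant velocity $\lambda\ee$, and move $z'$ with initial velocity $(\lambda+\tau)\ee$, keeping $|z-z'|=r$. Summing the second variations over an orthonormal basis of $\omega^\perp$ and using \eqref{eq:arrival} for $u_2$, we obtain
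\[
\lambda^2\big(\tr_{\omega^\perp}\na^2u_1(z)-16n\eta\big)\le-(\lambda+\tau)^2+n\mu\tau^2/r .
\]
Taking $\lambda=0$ gives $\mu\ge r/n$. So $\na u_1(z)$ is nonzero and makes an angle at most $C\eta R/\mu$ with $\omega$, and the trace is at least $-1-C\eta R/\mu$. Taking $\lambda=1$ and $\tau=r/(n\mu)$ now gives $r/(n\mu)\le C\eta R/\mu+16n\eta$. This is false if $K$ is large.

Case (L1) follows from case (N) by taking limits of difference quotients.
\end{proof}

\begin{lem}[Compactness]\label{lem:blow}
Let $W_i$ be perturbations of $u_i$ with sources $f_i$, and let $s_i^{-2}u_i(s_i\cdot)$ converge to a model $u_\infty$ as in (U2). Let $\lambda_i>0$, with $\lambda_i\to0$ in case (N). Suppose that $w_i=W_i(s_i\cdot)/(\lambda_is_i^2)$ is locally uniformly bounded on $\R^{n+1}$, and that $f_i(s_i\cdot)/\lambda_i\to0$ locally uniformly on an open set $U\supset\{u_\infty<0\}$. Then a subsequence of $w_i$ converges locally uniformly on $\{u_\infty<0\}$ to a solution of $\LL_{u_\infty}w=0$. If $w=0$, then $w_i\to0$ locally uniformly on $U$.
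\end{lem}

\begin{proof}
On compact subsets of $\{u_\infty<0\}$, the $w_i$ solve linear parabolic equations whose coefficients converge smoothly to those of $\LL_{u_\infty}$, by (U1). Interior estimates give the first statement. For the second, apply Lemma \ref{lem:noncon}, and let first $i\to\infty$ and then $\gamma\to0$.
\end{proof}

\subsection{Linear solutions on cylinders}\label{sub:cyl}

For a cylinder $q$, write $z=(r\theta,r\hat y)$ with $r=|x|$. Let $\E$ denote the expectation with $\theta$ uniform on $S^m$ and $\hat y$ Gaussian with covariance $I/m$. In these coordinates,
\[
r^2\LL_q=m(r\partial_r-\mathcal A),\qquad \mathcal A=-\tfrac1m(\Delta_\theta+\Delta_{\hat y})+\hat y\cdot\na_{\hat y}.
\]
The operator $\mathcal A$ is self-adjoint for $\E$, with eigenvalues $l(l+m-1)/m+l'$ for integers $l,l'\ge0$. If $\mathcal A\psi=\kappa\psi$, then $c_\psi(r):=r^{-\kappa}\E[W(r\theta,r\hat y)\psi]$ satisfies
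\begin{equation}\label{eq:mode}
rc_\psi'(r)=\frac{r^{2-\kappa}}m\,\E\big[(\LL_qW)(r\theta,r\hat y)\,\psi\big].
\end{equation}
The only eigenvalues which do not exceed $p_2$ are $0$, $1$ and $2$. Hence every solution of $\LL_qw=0$ on $\{x\ne0\}$ with $|w|\le C'(1+|z|)^{p_2}$ has the form
\begin{equation}\label{eq:poly}
w=(\text{affine function})+x\cdot By+P_Q,\qquad P_Q:=\tfrac12\,y\cdot Qy-\frac{\tr Q}{2m}|x|^2,
\end{equation}
with $Q$ symmetric.

Fix a smooth probability density for $r/s$ supported in $[1,2]$, and extend $W$ by zero outside $B_1$. For $\kappa\in\{1,2\}$, average the coefficients $c_\psi(r)$ against this density, with $\psi$ running through an orthonormal basis of the $\kappa$-eigenspace. Let $P^\kappa_{q,s}W$ be the homogeneous polynomial solution of degree $\kappa$ with these coefficients. For $w$ as in \eqref{eq:poly}, this is the part of degree $\kappa$. The operator $P^\kappa_{q,s}$ has a smooth kernel with Gaussian decay which depends smoothly on $q$. Thus
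\[
|P^\kappa_{q,s}W|\le C[W]_{\kappa,s},\qquad |P^\kappa_{q,s}W-P^\kappa_{q',s}W|\le C|q-q'|\,[W]_{\kappa,s}.
\]

Suppose that $d(s)$ is small. We call $q$ \emph{balanced} at scale $s$ if $P^2_{q,s}(u-q)$ has no term $x\cdot By$. Such terms are exactly the infinitesimal rotations of $q$. By the inverse function theorem, there is a balanced $q$ with $d_q(s)\le Cd(s)$, and any nearby cylinder with coefficient $B$ lies within $C|B|$ of it.

Finally, choose a unit vector $\ee$ normal to the axis of this $q$. We let $\Pi_sW$ be the affine function closest to $W$ in $L^2(B_{s/4}(s\ee/2))$.

\section{Quantitative stability of cylindrical singularities}\label{sec:stab}

In this section, we estimate the growth of perturbations across scales. Throughout, $u\in\UU$ and $u(0)=0$.

\begin{lem}\label{lem:drift}
Let $W$ be a perturbation with $\delta:=d_q(s)+\eta_W(s)\le c$. Then
\[
|P^\kappa_{q,s/e}W-P^\kappa_{q,s}W|\le C\delta\,[W]_{\kappa,s}+C\sup|f| .
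\]
\end{lem}

\begin{proof}
Rescale so that $s=1$, and consider the region $1/4\le|x|\le3$, $|y|\le\delta^{-1/10}$. There $|u-q|\le C\delta(1+|y|)^{p_2}\le C\delta^{3/4}$. By interpolation, $u$ is regular there. Schauder estimates for the difference of two solutions then bound the derivatives of $u-q$ up to order three by $C\delta(1+|y|)^{p_2}$. In case (N), the same holds for $v-q$. So $W$ solves a linear equation with right side $f$ whose coefficients differ from those of $\LL_q$ by $C\delta(1+|y|)^{p_2}$, in $C^2$ for the second order terms and in $C^1$ for the first order terms.

Apply \eqref{eq:mode} to $W$ cut off at $|y|\approx\delta^{-1/10}$, and integrate by parts to remove all derivatives from $W$. The Gaussian absorbs the polynomial weights. The cutoff contributes at most $C\delta^{10}[W]_{\kappa,s}$.
\end{proof}

\begin{prop}[Rate of convergence]\label{prop:rate}
There is a set $J$ of at most $C$ integers such that
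\[
d_i\le\frac C{1+\dist(i,J)}\qquad\text{for all } i\in I:=\{i\ge0\mid e^{-i}\ge g(0)\}.
\]
\end{prop}

\begin{proof}
We claim that there is a constant $K$ with the following property: if $d_i\le1/K$ and $i\ge K/d_i$, then $d_{i'}>2d_i$ for some $i'$ with $|i'-i|\le K/d_i$. Iterating the claim, within distance $2K/d_i$ of $i$ we reach either $0$ or an index with $d>1/K$. So we can let $J$ consist of the endpoints of $I$ and the indices in $I$ with $d_i>1/K$, whose number is bounded by (U3).

Suppose that the claim fails along a sequence with $K\to\infty$, at indices $i_*$. Put $\delta=d_{i_*}\to0$. Then $d_i\le2\delta$ for $|i-i_*|\le K/\delta$. Let $q_i$ be balanced at scale $e^{-i}$, and write
\[
P^2_{q_i,e^{-i}}(u-q_i)=\delta P_{Q_i},\qquad |Q_i|\le C .
\]
We regard $Q_i$ as a symmetric matrix on $\R^{n+1}$. Since $|q_{i+1}-q_i|\le C\delta$, we have
\begin{equation}\label{eq:slow}
\|u-q_i\|_{e^{-i-l}}\le C\delta(1+|l|)e^{-2(i+l)}\qquad\text{for } |i-i_*|,\,|l|\le K/(2\delta).
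\end{equation}
For any choice of such indices $i$, apply Lemma \ref{lem:blow} to $u-q_i$ at scale $e^{-i}$ with $\lambda=\delta$. By \eqref{eq:slow} and \eqref{eq:poly}, the limit is $P_Q$ with $Q=\lim Q_i$. The convergence is smooth off the axis.

No subsequence of $Q_{i_*}$ tends to zero. Otherwise the last part of Lemma \ref{lem:blow} would give $d_{i_*}=o(\delta)$. Here the large radii in the definition of $d_{i_*}$ are controlled by \eqref{eq:slow} and by $e^{-K/(2n\delta)}=o(\delta)$.

Substituting $q+\delta P_Q$ into the left side of \eqref{eq:arrival} gives $-m\delta^2|Qy|^2/|x|^2+O(\delta^3)$. So, after rescaling $e^{-i}$ to $1$,
\[
\LL_{q_i}(u-q_i)=m\delta^2|Q_iy|^2/|x|^2+o(\delta^2)
\]
locally uniformly off the axis. In the region used in Lemma \ref{lem:drift}, the left side is bounded by $C\delta^2(1+|y|)^{2p_2}$. The component of $|Q\hat y|^2$ in the $2$-eigenspace corresponds to $2P_{Q^2}$. Hence \eqref{eq:mode} gives
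\[
P^2_{q_i,e^{-i-1}}(u-q_i)=\delta P_{Q_i}-2\delta^2P_{Q_i^2}+o(\delta^2).
\]
It follows that $|q_{i+1}-q_i|=o(\delta^2)$ and $Q_{i+1}=Q_i-2\delta Q_i^2+o(\delta)$, uniformly in $i$. Thus the functions $\tau\mapsto Q_{i_*+[\tau/\delta]}$ subconverge to a nonzero symmetric solution of $Q'=-2Q^2$ which is bounded on all of $\R$. No such solution exists.
\end{proof}

Let $g(0)\le s_0\le1$. We call $W$ \emph{$1$-admissible} if $W=\partial_\ee u-\partial_\ee u(0)$, and then we put $\phi=0$. We call a perturbation \emph{$2$-admissible}, with parameters $s_0$ and $\phi\ge\sup|f|$, if
\begin{equation}\label{eq:adm}
\|W\|_{s'}\le C_0(s'/s)^{3/2}\big(\|W\|_s+\phi s^2\big)\qquad\text{for all } s_0\le s'\le s\le1 .
\end{equation}
For $\kappa=2$, the constants in the next two statements also depend on $C_0$. That case is used only after Theorem \ref{thm:stab}, which provides $C_0=C_0(n,\alpha,\Lambda)$.

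\begin{lem}\label{lem:low}
If $W$ is $\kappa$-admissible and $d_q(s)+\eta_W(s)+s_0/s\le c$, then
\[
[W]_{\kappa,s}\le\max\big\{e^{-1/n}[W]_{\kappa,es},\ C(|P^\kappa_{q,s}W|+\phi)\big\}.
\]
\end{lem}

\begin{proof}
Suppose that this fails along a sequence with $c\to0$ and $C\to\infty$. Apply Lemma \ref{lem:blow} with $\lambda s^2=s^\kappa[W]_{\kappa,s}$. The limit $w$ is a polynomial \eqref{eq:poly} of degree at most $\kappa$, and its part of degree $\kappa$ vanishes. If $\kappa=2$, then \eqref{eq:adm} gives $w=O(|z|^{3/2})$ at the origin, so $w=0$. If $\kappa=1$, then $w$ is a constant. Applying the last part of Lemma \ref{lem:blow} to $W-w\lambda s^2$ at the origin shows again that $w=0$.

Hence $\|W\|_{es}=o(s^\kappa[W]_{\kappa,s})$. So the supremum defining $[W]_{\kappa,s}$ can be restricted to $s'\ge es$, and it equals $e^{\kappa-p_\kappa}[W]_{\kappa,es}$. This is a contradiction.
\end{proof}

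\begin{prop}[Logarithmic growth]\label{prop:growth}
Let $W$ be $\kappa$-admissible, $s_0\le s'\le s\le1$ and $T=2+\log(s/s')$. In case (N), assume that $[W]_{2,s}+\phi$ is at most a sufficiently high power of $1/T$. Then
\[
[W]_{\kappa,s'}\le T^C\big([W]_{\kappa,s}+\phi\big).
\]
\end{prop}

\begin{proof}
Put $\mu_i=[W]_{\kappa,e^{-i}}$, so that $\mu_{i+1}\le e^2\mu_i$. By (U3), after removing at most $C$ indices, the range of $i$ splits into at most $C$ intervals on which $d_i+s_0e^i$ is small. It suffices to treat one such interval, starting at $i_0$. In case (N) we assume inductively that $\mu_i\le c/T$; the conclusion reproduces this assumption.

Let $q_i$ attain $d_i$ and put $P_i=P^\kappa_{q_i,e^{-i}}W$. Since $|q_{i+1}-q_i|\le Cd_i$, Lemma \ref{lem:drift} gives $|P_{i+1}-P_i|\le C(d_i+1/T)\mu_i+C\phi$. By Lemma \ref{lem:low},
\[
\mu_i\le C(\mu_{i_0}+T\phi)+C\sum_{i_0\le l<i}(d_l+1/T)\mu_l .
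\]
Proposition \ref{prop:rate} gives $\sum d_l\le C\log T$, and Gronwall's inequality completes the proof.
\end{proof}

To pass from one cylinder to another, we need a Liouville theorem on arbitrary models. Part (b) is related to the classification of ancient flows by Bamler and Lai (see \cite{BL}), but we give a direct proof.

\begin{lem}\label{lem:liou}
Let $u$ be a model.
\begin{enumerate}[label=(\alph*)]
\item If $\LL w=0$ and $|w|\le C'|z|^{3/2}$ on $\{u<0\}$, then $w=0$.
\item If $v$ is a model with $|v-u|\le C'|z|^{3/2}$, then $v=u$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1}: Let $V$ be the space of directions in which $u$ is invariant. We show that
\begin{equation}\label{eq:round}
\partial_\ee u=-\ee\cdot z/m+o(|z|)\quad\text{as } z\to0,\qquad \ee\in V^\perp,\quad m=n-\dim V .
\end{equation}
Suppose that the convex set $\{u=0\}$ contains a ray in a direction $\ee\in V^\perp$. Then $\partial_\ee u\ge0$ by convexity. The function $\nu\cdot\ee\ge0$ solves $(\partial_t-\Delta)(\nu\cdot\ee)=|A|^2\nu\cdot\ee$ and is not identically zero. So it is positive on some level set $\{u=t_0\}$. Comparing it with a small multiple of the subsolution $(R^2-|z|^2-2n(t-t_0))_+$, with $R$ large, we get $\nu\cdot\ee\ge c'>0$ near the origin. This is impossible, because blow-ups at the origin are cylinders. Hence $\{u\ge t\}\cap V^\perp$ is compact for $t$ near $0$. These sets shrink to a round point \cite{Hu84,GH}, which gives \eqref{eq:round}.

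\textbf{Step 2}: By (U3), $u$ approaches the set of cylinders at large scales. Put $\langle W\rangle_s=\sup_{s'\ge s}(s/s')^{3/2}\|W\|_{s'}$. We claim that, for large $s$,
\begin{equation}\label{eq:inj}
\langle W\rangle_s\le C'\|\Pi_sW\|_s
\end{equation}
in each of two cases: $\LL W=0$ and $\langle W\rangle_s<\infty$; or $u+W$ is a spacetime translate of a model and $\langle W\rangle_s\le s^{7/4}$.

If not, take counterexamples with $s\to\infty$, and choose $s'\ge s$ attaining $\langle W\rangle_s$ up to a factor $2$. By Lemma \ref{lem:blow} and \eqref{eq:poly}, $W(s'\cdot)/\|W\|_{s'}$ subconverges to a nonzero affine function. If $s'/s\to\infty$, this function is $O(|z|^{3/2})$ at the origin. If $s'/s$ is bounded, its projection vanishes. Both are impossible.

\textbf{Step 3}: By \eqref{eq:inj}, the solutions of $\LL w=0$ with $|w|\le C'(1+|z|)^{3/2}$ form a space of dimension at most $n+2$. It contains the constants, the linear functions on $V$, and $\partial_\ee u$ for $\ee\in V^\perp$. By \eqref{eq:round}, these span a space of dimension $n+2$ in which no nonzero element is $o(|z|)$ at the origin. This proves (a).

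\textbf{Step 4}: Proposition \ref{prop:growth} with $\kappa=1$ gives, for fixed $R$ and large $s$,
\begin{equation}\label{eq:almostlin}
\langle\partial_\ee v\rangle_s\ge s^{0.95}\|\partial_\ee v\|_R .
\end{equation}
Interpolation gives $|\na(v-u)|\le C'|z|^{3/4}$ for large $|z|$. So \eqref{eq:almostlin} forces $\partial_\ee v=0$ for $\ee\in V$. By symmetry, $u$ and $v$ have the same space $V$.

For $(\ee,t)\in V^\perp\times\R$, let $\Xi(\ee,t)=\Pi_s(\partial_\ee v-t)$. By \eqref{eq:inj} for $v$ and by \eqref{eq:almostlin},
\[
\|\Xi(\ee,t)\|_s\ge c'(|t|+s^{0.95}|\ee|).
\]
So $\Xi$ is an isomorphism onto the $V$-invariant affine functions. Let $W_{\ee,t}=v(\cdot+\ee)-t-u$. On the set $\{\|\Xi(\ee,t)\|_s\le s^{1.52}\}$ we have $|\ee|\le s^{0.6}$ and $\langle W_{\ee,t}\rangle_s\le s^{7/4}$, and
\[
\|\Pi_sW_{\ee,t}-\Xi(\ee,t)\|_s\le C'(s^{3/2}+|\ee|^2)<s^{1.52}.
\]
By Brouwer's theorem, $\Pi_sW_{\ee,t}=0$ at some point of this set. Then $W_{\ee,t}=0$ by \eqref{eq:inj}. Since $u$ and $v$ both attain their maximum $0$ exactly on $V$, we get $\ee=0$ and $t=0$. This proves (b).
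\end{proof}

Now we prove the main result of this section.

\begin{thm}[Stability]\label{thm:stab}
Let $W$ be a perturbation, $0<s_0\le1$ and $g(0)\le cs_0$. Put $|z|_0=\max\{|z|,s_0\}$ and $\beta=\|W\|_{s_0}$. Then
\[
\sup_{B_1}|z|_0^{-3/2}|W|\le C\Big(\|W\|_1+\sup_{B_1}|z|_0^{1/2}|f|+s_0^{-3/2}\beta\Big).
\]
In case (L2), if $d(s_0)\le c$, the same holds with $\beta=\|\Pi_{s_0}W\|_{s_0}$.
\end{thm}

\begin{proof}
Suppose that the estimate fails along a sequence with $c\to0$ and $C\to\infty$. Choose $z_*$ attaining the left side up to a factor $2$, and put $s=|z_*|_0$ and $\lambda=|W(z_*)|/s^2$. Then $s\to0$ and $\beta=o(\lambda s^{1/2}s_0^{3/2})$. The function $w=W(s\cdot)/(\lambda s^2)$ satisfies
\[
|w(z_*/s)|=1,\qquad |w(z)|\le2\max\{|z|,s_0/s\}^{3/2}.
\]
If $s_0/s\to0$, or if $\beta=\|W\|_{s_0}$, then every limit of $w$ is bounded by $C'|z|^{3/2}$.

In case (N), interpolation gives $|\na W(0)|\le C(\beta/s_0+s_0)$. Hence $\lambda s^2\le C\beta s/s_0+Cs^2$, so $\lambda$ is bounded. If $\lambda$ has a positive limit, then the rescalings of $u$ and $v$ converge to two different models, contradicting Lemma \ref{lem:liou}(b).

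Otherwise Lemma \ref{lem:blow} applies, with $U=\R^{n+1}\setminus\{0\}$ if $s_0/s\to0$ and $U=\R^{n+1}$ if not. It gives a nonzero limit. By Lemma \ref{lem:liou}(a), the only remaining case is that $\beta=\|\Pi_{s_0}W\|_{s_0}$ and $s_0/s\not\to0$. Then the model is a cylinder, and the limit is an affine function with vanishing projection. This is again a contradiction.
\end{proof}

The theorem can be applied in any ball $B_s$ with $s\ge s_0$ by rescaling, and it is trivial there if $s\le Cs_0$. In this way it gives \eqref{eq:adm}. We write
\[
M_\ee(s):=[\partial_\ee u-\partial_\ee u(0)]_{1,s}.
\]

\begin{cor}\label{cor:two}
Let $0<|a|\le c$, $\ee=a/|a|$ and $g_0=g(0)+g(a)$.
\begin{enumerate}[label=(\alph*)]
\item For $g_0\le s\le1$, we have $M_\ee(s)\le C\big(s^{1/2}+(g_0s)^{1/2}/|a|+|a|/s\big)$.
\item If $g(0)=0$, then $|u(a)|\le C|a|^2\big(|a|+g(a)/|a|\big)^{1/4}$.
\end{enumerate}
\end{cor}

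\begin{proof}
We may assume that $g_0$ is small. Let $W=u(a+\cdot)-u(a)-u$. Then $|W|\le C|a|$ and $|W|\le g_0|z|+C|z|^2$. Apply Theorem \ref{thm:stab} with $s_0=Cg_0$, or with $s_0\to0$ if $g_0=0$. This gives $\|W\|_{s'}\le C(|a|+g_0^{1/2})s'^{3/2}$ for $s'\ge g_0$. Since $W=|a|(\partial_\ee u-\partial_\ee u(0))+O(|a|^2)$, part (a) follows.

For (b), we may assume that $\mu=|a|+g(a)/|a|$ is small. By (a), $M_\ee(|a|\mu^{-1/3})\le C\mu^{1/3}$. By Proposition \ref{prop:growth}, $M_\ee(|a|)\le C\mu^{1/4}$. Now integrate $\partial_\ee u$ from $0$ to $a$.
\end{proof}

\section{Algebraic approximation theorem}\label{sec:alg}

In this section, we prove the following result. Here $|X|$ is the Euclidean norm on $\R^{n+2}$.

\begin{thm}[Algebraic approximation]\label{thm:alg}
There is $C_*=C_*(n,\alpha,\Lambda)$ with the following property. Let $u\in\UU$ with $u(0)=g(0)=0$, let $L\ge C_*$ be an integer, and put $r_*=L^{-C_*}$. Then there is a real polynomial $p$ of degree at most $2L$ such that, for $X=(a,t)$ with $|X|\le r_*$:
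\begin{enumerate}[label=(\alph*)]
\item if $g(a)=0$ and $t=u(a)$, then $p(X)\le0$;
\item if $p(X)\le0$, then $g(a)\le e^{-L/C_*}$.
\end{enumerate}
\end{thm}

We write $\lesssim$ for an inequality which holds up to a factor $L^C$, with $C$ independent of $C_*$. Put
\[
\sigma=-u,\qquad \xi=|z|/\sqrt\sigma,\qquad R=L^2 .
\]
Let $\delta_1$ be a small constant, fixed in Lemma \ref{lem:T}. By (U3), we can choose $s_0\in[ce^{-L},e^{-L}]$ and $s_1\in[cL^{-20},L^{-20}]$ with $d(s_0),d(s_1)\le\delta_1$. We work in
\[
\Omega=\{s_0^2/2<\sigma<4s_1^2,\ \xi<4R\}.
\]
On $\Omega$ we have $|z|\le8L^{-18}$, so Corollary \ref{cor:two}(b) gives $g\ge cR^{-8}|z|$. Thus \emph{the flow is smooth on $\Omega$, and $g$, $|z|$ and $\sqrt\sigma$ are comparable there up to factors $L^C$}.

Let $\chi_0$ be a smooth cutoff equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
\[
\chi=\chi_0(\sigma/s_1^2)\,\chi_0(\xi/R)\,\big(1-\chi_0(\sigma/s_0^2)\big),\qquad D=\operatorname{supp}\chi .
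\]
For $z$ near $D$, let $|f|_{0,z}$ and $|w|_{2,z}$ be the scale-invariant parabolic $C^{1/2}$ and $C^{2,1/2}$ norms on the backward parabolic ball in the flow of radius $L^{-20}|z|$ at $z$. For a weight $\omega$ and for $f$ supported in $D$, put
\[
\|w\|_{2,\omega}=\sup_D|w|_{2,z}/\omega(z),\qquad \|f\|_{0,\omega}=\sup|z|^2|f|_{0,z}/\omega(z).
\]
All weights below vary by a bounded factor on these balls. Hence, by Schauder estimates, weighted supremum bounds for solutions of $\LL w=f$ imply bounds in these norms, up to a factor $L^C$.

\begin{lem}\label{lem:Phi}
There are a constant $K_0$ and a function $\Phi$ on $\{\sigma>0,\ g>0\}$, comparable to $\sigma^{-K_0}e^\xi$, with $\LL\Phi\le-\Phi/\sigma$. In particular, $|Sf|\le\Phi$ on $\{\sigma\ge\sigma_*\}$ if $|f|\le\Phi/\sigma$ there, for any $\sigma_*>0$.
\end{lem}

\begin{proof}
Put $\gamma=g/\sqrt\sigma$ and $\log\Phi=-K_0\log\sigma+\xi-K\gamma/(1+\gamma)$. We have $\xi\ge c$, $\LL\sigma=1$ and $\na^\top\sigma=0$. By \eqref{eq:Lg},
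\[
\sigma\LL\xi\le C+\frac C\gamma,\qquad
\sigma\LL\frac\gamma{1+\gamma}\ge\frac1{4n\gamma}-C,\qquad
\sigma|\na^\top\log\Phi|^2\le CK^2 .
\]
Choose $K$ large, and then $K_0$ large.
\end{proof}

Let $(x,y)$ be the coordinates of a cylinder attaining $d(s_1)$. Fix a nonzero smooth function $\zeta\ge0$ of $|x|$ and $|y|$, supported in $\{1<|x|<2,\ |y|<1\}$. For an affine function $\ell$, put $\psi_\ell(z)=(\zeta\ell)(z/s_1)$. These $n+2$ sources will cancel the unstable modes. We use the weights
\[
\omega_1=|z|^2,\qquad \omega_2=|z|^{3/2}+e^{-R/2}\Phi .
\]

\begin{lem}\label{lem:T}
For each H\"older continuous $f$ supported in $D$, there is a unique affine function $\GG f$ such that $\TT f:=S(f+\psi_{\GG f})$ satisfies $\Pi_{s_0}\TT f=0$. Moreover,
\[
\|\TT f\|_{2,\omega}+|\GG f|\lesssim\|f\|_{0,\omega}\qquad\text{for } \omega=\omega_1,\omega_2 .
\]
If $w$ is supported in $D$, then $\GG\LL w=0$ and $\TT\LL w=w$.
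\end{lem}

\begin{proof}
The diffusion spends time at most $Cs_1^2$ in the support of $\psi_\ell$, so $|S\psi_\ell|\le Cs_1^2|\ell|$. We claim that for every small $\vartheta>0$, if $\delta_1$ is small enough, then
\begin{equation}\label{eq:lower}
\|S\psi_\ell\|_{\vartheta s_1}\ge\vartheta^{5/4}s_1^2|\ell| .
\end{equation}
Indeed, let $|\ell|=1$. As $\delta_1\to0$, the functions $s_1^{-2}S\psi_\ell(s_1\cdot)$ subconverge off the axis to a bounded solution of $\LL_qh=\zeta\ell$ which vanishes for $|x|\ge3$. By \eqref{eq:mode} and the symmetry of $\zeta$, for $r<1$ each coefficient of $h$ of degree at most one is a fixed nonzero multiple of the corresponding coefficient of $\ell$. Hence $\E[h(r\theta,r\hat y)^2]\ge cr^2$. As $h$ is bounded, $\|h\|_{r|\log r|}\ge cr$ for small $r$. This gives \eqref{eq:lower}.

Let $W=S(f+\psi_\ell)$ and
\[
\mu=\sup|z|^{1/2}|f|+s_0^{-3/2}\|\Pi_{s_0}W\|_{s_0}.
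\]
Since $\LL(C-g)\le-c/|z|$, we have $|Sf|\le C\mu$. The source $\psi_\ell$ vanishes on $B_{s_1}$, so Theorem \ref{thm:stab} in this ball gives $\|W\|_{\vartheta s_1}\le C\vartheta^{3/2}s_1^2|\ell|+C\mu$. We fix $\vartheta$ small, and then $\delta_1$. By \eqref{eq:lower}, $|\ell|\lesssim\mu$. Theorem \ref{thm:stab} in $B_1$ now gives
\begin{equation}\label{eq:apriori}
|\ell|+\sup|z|_0^{-3/2}|W|\lesssim\mu .
\end{equation}
Taking $f=0$, we see that $\ell\mapsto\Pi_{s_0}S\psi_\ell$ is injective, hence bijective. So $\GG f$ exists and is unique. The last assertion of the lemma follows, because the ball defining $\Pi_{s_0}$ does not meet $D$.

Suppose that $\|f\|_{0,\omega_1}\le1$. By \eqref{eq:apriori}, $|\GG f|+\|\TT f\|_1\lesssim1$. By Theorem \ref{thm:stab}, $\TT f$ is $2$-admissible with $\phi\lesssim1$. So Proposition \ref{prop:growth} gives $|\TT f|\lesssim|z|^2$ on $\Omega$.

Suppose that $\|f\|_{0,\omega_2}\le1$. Write $f=f_1+f_2$ with $|f_1|\le|z|^{-1/2}$ and $|f_2|\le Ce^{-R/2}\Phi/\sigma$. The term $f_1$ is covered by \eqref{eq:apriori}. By Lemma \ref{lem:Phi}, $|Sf_2|\le Ce^{-R/2}\Phi$, and therefore
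\[
\|\Pi_{s_0}Sf_2\|_{s_0}\le Ce^{-R/2}s_0^{-2K_0}\le s_0^{3/2}.
\]
So \eqref{eq:apriori} applies to $\TT f_2-Sf_2=S\psi_{\GG f_2}$ with $\mu\le1$. Schauder estimates complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Let $\eta=L^{-C_1}$. We choose $C_1$ large compared with the exponents implicit in $\lesssim$, and then $C_*$ large compared with $C_1$.

\textbf{Step 1}: \emph{The equation for translates.} For $X=(a,t)$, put $v_X=u(a+\cdot)-t$ and $W_X=v_X-u$, so that $|W_X|\le C|X|$. Suppose that $\|W_X\|_{s'}\le C\eta s'^2$ for all $s'\ge s$. Then, over $\Omega\cap\{\sigma\ge s^2\}$, the level sets of $v_X$ are small normal graphs over those of $u$. That is, there is a function $h_X$ with
\[
v_X\big(z-h_X(z)\na u(z)/g(z)^2\big)=u(z),\qquad |h_X|_{2,z}\lesssim\eta|z|^2 .
\]
At the displaced point we have $|W_X|\le2|h_X(z)|$. The equation of mean curvature flow for normal graphs reads $\LL h_X=\QQ(h_X)$. Here $\QQ(h)$ is an analytic function of $h$ and its first two derivatives along $M_t$, vanishing to second order. Thus, for complex-valued $w,w'$ with $|w|_{2,z},|w'|_{2,z}\le L^{-C}|z|^2$,
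\begin{equation}\label{eq:Q}
|\QQ(w)-\QQ(w')|_{0,z}\lesssim|z|^{-4}\big(|w|_{2,z}+|w'|_{2,z}\big)|w-w'|_{2,z}.
\end{equation}
Put
\[
E_X=\LL(\chi h_X)-\chi\QQ(\chi h_X),\qquad f_X=\big(1-\chi_0(4\sigma/s_1^2)\big)E_X .
\]
The function $E_X$ vanishes where $\chi=1$. Hence $E_X-f_X$ is supported in $\{\xi\ge R\}\cup\{\sigma\le2s_0^2\}$, and $|E_X-f_X|_{0,z}\le1$.

The function $f_X$ involves only the region $\sigma\ge s_1^2/4$, where $g\gtrsim1$. So it is defined for all real $X$ with $|X|\le L^{-C}$. By (U1) and the Gevrey implicit function theorem, $|\na_X^lf_X|_{0,z}\le L^{C(l+1)}(l!)^2$. Also $f_0=0$. Let $\hat f_X$ be its Taylor polynomial in $X$ of degree $R$. Then
\begin{equation}\label{eq:taylor}
|f_X-\hat f_X|_{0,z}\le e^{-R}\ \text{ for real } |X|\le r_*,\qquad
|\hat f_X|_{0,z}\lesssim r_*\ \text{ for complex } |X|\le10r_* .
\end{equation}

\textbf{Step 2}: \emph{The polynomial.} By Lemma \ref{lem:T}, \eqref{eq:Q} and \eqref{eq:taylor}, the map $w\mapsto\TT(\chi\QQ(w)+\hat f_X)$ is a contraction of $\{\|w\|_{2,\omega_1}\le\eta\}$ for complex $|X|\le10r_*$. Its fixed point $w_X$ is holomorphic in $X$, and $\|w_X\|_{2,\omega_1}\lesssim r_*$. The map
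\[
\Gamma(X)=\GG\big(\chi\QQ(w_X)+\hat f_X\big)\in\mathbb C^{n+2}
\]
is holomorphic, bounded by $1$, and real for real $X$. Its Taylor polynomial $\hat\Gamma$ of degree $L$ differs from it by at most $e^{-L}$ when $|X|\le r_*$. Using the Euclidean norm of the coefficients, we define
\[
p=|\hat\Gamma|^2-4e^{-2L/3}.
\]

\textbf{Step 3}: \emph{Proof of (a).} In this case $|W_X|\le C|z|^2$. Letting the lower scale tend to zero in Theorem \ref{thm:stab}, we see that $W_X$ is $2$-admissible with $\phi=0$. By Proposition \ref{prop:growth}, $\|W_X\|_s\le\eta s^2$ for $s\ge s_0/2$. So $h_X$ is defined on all of $\Omega$. By Lemma \ref{lem:T},
\[
\chi h_X=\TT\big(\chi\QQ(\chi h_X)+E_X\big),\qquad 0=\GG\big(\chi\QQ(\chi h_X)+E_X\big).
\]
Step 1 gives $\|E_X-\hat f_X\|_{0,\omega_2}\lesssim s_0^{1/2}+e^{-R/2}$. Subtracting the equations for $w_X$ and $\Gamma(X)$, we obtain
\[
\|\chi h_X-w_X\|_{2,\omega_2}+|\Gamma(X)|\lesssim\eta\|\chi h_X-w_X\|_{2,\omega_2}+e^{-L/2}.
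\]
Hence $|\Gamma(X)|\le e^{-L/3}$, and $p(X)\le0$.

\textbf{Step 4}: \emph{Proof of (b).} In this case $|\Gamma(X)|\le Ce^{-L/3}$. Let $s_2=\exp(-L/(12K_0+12))$. It suffices to show that $\|W_X\|_{s_2}\le\eta s_2^2$, since interpolation then gives $g(a)=|\na W_X(0)|\le Cs_2$.

Suppose not, and let $s\ge s_2$ be the largest radius with $\|W_X\|_s=\eta s^2$. Then $s\le(Cr_*/\eta)^{1/2}$, which is much smaller than $s_1$. Fix $\gamma$ with $C\gamma\le1/20$, where $C$ is the constant of Lemma \ref{lem:noncon}. By (U2), there is $\vartheta=\vartheta(\gamma)>0$ such that $\sigma\ge2\vartheta s^2$ on $B_{2s}\cap\{g\ge\gamma s\}$.

On $\{\sigma\ge\vartheta s^2\}$ the function $\chi h_X$ is defined. By causality, we have there
\[
\chi h_X-w_X=S\big(\chi\QQ(\chi h_X)-\chi\QQ(w_X)+E_X-\hat f_X-\psi_{\Gamma(X)}\big).
\]
On this set, $E_X-f_X$ is supported in $\{\xi\ge R\}$. Use Lemma \ref{lem:Phi} and \eqref{eq:Q} in the norms with weight $\Phi$, restricted to this set, and absorb the quadratic term as in Step 3. This gives $|\chi h_X-w_X|\lesssim e^{-L/3}\Phi$.

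On $B_{3s}\cap\{\sigma\ge\vartheta s^2\}$ we have $\chi=1$ and $\Phi\le Cs^{-2K_0}$. So $|h_X|\lesssim(r_*+e^{-L/6})s^2$ there. Consequently $|W_X|\le\eta s^2/5$ on $B_{2s}\cap\{g\ge\gamma s\}$. Lemma \ref{lem:noncon} now gives
\[
\|W_X\|_s\le\tfrac15\eta s^2+\big(\tfrac1{20}+C\sqrt\eta\big)\,4\eta s^2<\eta s^2 ,
\]
which is a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:loglog}}\label{sec:proof}

In this section, we identify a point $x$ with $X=(x,u_\MM(x))$. The estimates are trivial for $r\ge c$, so only points with $u_\MM\ge3/4$ matter, and we consider no others. By the monotonicity of the sets in $\ep$ and $\rho$, together with \eqref{eq:FL}, we may also assume that $\ep$ and $\rho$ are small.

\begin{lem}[Cone condition]\label{lem:cone}
There is a constant $C_2$ with the following property. Put $r_1=|\log\rho|^{-C_2}$. If $g(x)\le\rho^2$ and $\Theta(X,\rho^2)\le\bar\Theta_j$, then there is a $j$-plane $V_x$ such that
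\[
\dist(x'-x,V_x)\le\tfrac1{10}|x'-x|\qquad\text{whenever } |x'-x|\le r_1 \text{ and } g(x),g(x')\le|x'-x|^2 .
\]
\end{lem}

\begin{proof}
Take $x$ as the origin. By (U3), at some scale $s\in[c\rho,\rho]$ the function $u$ is $C^1$-close to a cylinder. By the density bound, its axis lies in a $j$-plane $V_x$. If a unit vector $\ee$ satisfies $\dist(\ee,V_x)>1/10$, then $M_\ee(s)\ge c$. So Proposition \ref{prop:growth} gives $M_\ee(\sqrt{r_1})\ge|\log\rho|^{-C}$, with $C$ independent of $C_2$. On the other hand, for $\ee=(x'-x)/|x'-x|$, Corollary \ref{cor:two}(a) gives $M_\ee(\sqrt{r_1})\le Cr_1^{1/4}$. These bounds are incompatible if $C_2$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loglog}]
Let $\cov(E,r)$ be the least number of Euclidean $r$-balls needed to cover $E\subset\R^{n+1}$. Choose an integer $L\le C\log|\log\rho|$ such that Theorem \ref{thm:alg}(b) gives $g\le r_1^2$. By (U1), nearby critical points satisfy $|u(x)-u(x')|\le C|x-x'|^2$. So it suffices to cover the spatial projection of the relevant part of $\MS^j[\rho]$ by $L^Cr^{-j}$ balls of radius $r$.

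We split this projection into $L^C$ pieces $F$ with two properties. First, $F$ lies in a ball of radius $cr_*$ about a critical point. Second, there is a $j$-plane $V$ making an angle at most $1/10$ with $V_x$ for all $x\in F$. Fix one piece, and let $\pi$ be the projection onto $V$.

Apply Theorem \ref{thm:alg} at the center of the ball, and let $Z$ be the spatial projection of $\{p\le0,\ |X|\le r_*\}$. Then $F\subset Z\subset\{g\le r_1^2\}$. By Lemma \ref{lem:cone}, $F$ is contained in
\[
E=\{z\in Z\mid \dist(z'-z,V)\le r_1/2\ \text{ for all } z'\in Z \text{ with } |z'-z|=r_1\}.
\]
A set defined by a first order formula of fixed shape in polynomials of degree at most $2L$ has at most $L^C$ connected components. This follows from quantifier elimination and the Oleinik--Petrovskii--Thom--Milnor bound \cite[Chapters 7 and 14]{BPR}. It applies to the intersection of $E$ with any affine subspace, or with $\pi^{-1}$ of any cube.

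\textbf{Case 1}: $r=r_1$. Divide $V$ into cubes $I$ of diameter $r_1/2$. No two points of $E\cap\pi^{-1}(I)$ are at distance exactly $r_1$. So each component of this set lies in a ball of radius $r_1$, and $\cov(E,r_1)\le L^Cr_1^{-j}$.

\textbf{Case 2}: $r<r_1$. By Lemma \ref{lem:cone}, in each ball of radius $r_1/2$ the set $F$ is a $1$-Lipschitz graph over a subset of $V$. Hence $\cov(F,r)\le C(r_1/r)^j\cov(F,r_1)\le L^Cr^{-j}$.

\textbf{Case 3}: $r>r_1$. We argue as in \cite{YC}. Take a cubical grid of side $r$. If a closed cube meets $E$, then a face of least dimension which meets $E$ contains a whole component of the intersection of $E$ with the affine span of that face. So $\cov(E,r)$ is at most $L^C$ times the number of grid subspaces, of all dimensions, which meet $E$. There are at most $Cr^{-j}$ of codimension $i\le j$. For $i>j$, the average of their number over translations of the grid is at most
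\[
C(r_1/r)^i\cov(E,r_1)\le L^Cr^{-j}.
\]
Thus $\cov(E,r)\le L^Cr^{-j}$, which completes the proof.
\end{proof}

It remains to compare $\ep$ with $\rho$. This needs some care, because the definition of the strata involves $[1/\ep]$ derivatives. We use an improvement of rotational symmetry, in the spirit of Brendle and Choi \cite{BC}, and the parameter trick of Angenent \cite{An}.

\begin{lem}\label{lem:eps}
There is a constant $N_0$ with the following property. Let $T=\ep^{-N_0}$ and $\rho=e^{-2T}$. If $g(x)\le\rho^2$, then $X$ is $(k,\ep,s)$-cylindrical for some $k\le n-1$ and $s\in[\rho,1)$.
\end{lem}

\begin{proof}
Take $X$ as the origin. By Proposition \ref{prop:rate}, there is an interval $[i_0,i_1]\subset[0,T]$ of length $[\sqrt T]$ on which $d_i\le C/T$. Let $s=e^{-i_1}$, and let $q$ be balanced at this scale. Then $d_q(s)\le C/T$, and $d_q(e^{-i})\le CT^{-1/2}$ on the whole interval.

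\textbf{Step 1}: \emph{Symmetry.} Let $O$ be an orthogonal map of the $x$-variables, and put $W=u\circ O-u$. By Theorem \ref{thm:stab} with lower scale $C\rho^2$, the function $W$ is $2$-admissible with $s_0=\rho$ and $\phi=e^{-T}$. Since $q$ is balanced, $P^2_{q,s}W=0$. Put
\[
\mu=\max_{i_0\le i\le i_1}e^{(i-i_0)/n}[W]_{2,e^{-i}}.
\]
Summing Lemma \ref{lem:drift} backwards from $i_1$ gives $|P^2_{q,e^{-i}}W|\le CT^{-1/2}\mu e^{-(i-i_0)/n}$. Lemma \ref{lem:low} then gives $\mu\le\max\{1,\ CT^{-1/2}\mu+Ce^{\sqrt T-T}\}$. Hence $\mu\le1$, and
\begin{equation}\label{eq:sym}
[u\circ O-u]_{2,s}\le e^{-\sqrt T/(2n)}.
\end{equation}

Rescale so that $s=1$, and put $R=\ep^{-4}$. If $N_0$ is large, then for $|y|\le3R$ and $-3R^2\le t\le-\ep^2/2$ the flow is a graph $|x|=\sqrt{2m|t|}+h(\theta,y,t)$, and $h$ and its derivatives up to order four are at most $\ep^{N_0/2}$. Let $\bar h$ be the average of $h$ over $\theta$. By \eqref{eq:sym}, $|h-\bar h|\le e^{-\sqrt T/(3n)}$. By (U1), the derivatives of $h$ up to order $2/\ep$ are at most $\exp(\ep^{-2})$. Interpolation bounds the derivatives of $h-\bar h$ up to order $1/\ep$ by $e^{-\sqrt T/(8n)}$.

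\textbf{Step 2}: \emph{Axial derivatives.} Let $\zeta$ be a cutoff which equals $1$ on $\{|y|\le1,\ t\ge-1\}$ and vanishes near $\{|y|\ge2\}\cup\{t\le-2\}$. For small $\lambda\in\R^k$, put
\[
h_\lambda(\theta,y,t)=h\big(\theta,\ y+R\,\zeta(y/R,t/R^2)\lambda,\ t\big).
\]
On $\{|y|\le2R,\ -2R^2\le t\le-\ep^2\}$, this function solves a quasilinear equation which is analytic in $\lambda$, with parabolic boundary values independent of $\lambda$.

The linearization at $\lambda=0$ and $h=0$ is $\partial_t-\Delta-1/(2|t|)$ on the shrinking cylinder, and $|t|^{-1}$ is a strict supersolution of it. So its Dirichlet inverse has norm at most $C$ in the H\"older norms at scale $|t|^{1/2}$ with weight $|t|^{-1}$. In these norms, the linear terms involving $\lambda$ have norm at most $C|\lambda|$, and the nonlinear terms are small if $N_0$ is large. By the contraction principle, $h_\lambda$ extends holomorphically to $|\lambda|\le c$, with $|h_\lambda|\le\ep^{N_0/4}$. Cauchy's estimates give
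\[
|\na_y^lh|\le\ep^{N_0/4}\,l!\,(C/R)^l\qquad\text{for } |y|\le R,\quad -R^2\le t\le-\ep^2 .
\]
The same bound holds for $\bar h$.

At a scale $s'\in[\ep,\ep^{-1}]$, the normalized graph function is $h(\theta,s'y,-s'^2)/s'$. By the two steps, its $C^{[1/\ep]}$-norm on $\{|y|\le1/\ep\}$ is less than $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho$ be as in Lemma \ref{lem:eps}. By that lemma, \eqref{eq:dens} and the monotonicity of the density ratio,
\begin{equation}\label{eq:incl}
X\in\MS^j_{\ep,\rho}\ \text{ and }\ g(x)\le\rho^2\quad\Longrightarrow\quad\Theta(X,\rho^2)\le\bar\Theta_j .
\end{equation}
Regular points do not belong to $\MS^j_\ep$, so $\MS^j_\ep\subset\MS^j[\rho]$. Since $\log|\log\rho|\le C|\log\ep|$, part (a) follows from Theorem \ref{thm:loglog}.

For (b), let $r\le\rho^4$ and $r'=\ep^{-20}r\le\rho^3$. If $g(x)\ge r'$, then near $X$ the flow is a graph over its tangent plane, with $l$-th derivatives at most $C^l(l!)^2r'^{1-l}$. So $X$ is $(n,\ep,r)$-cylindrical. Hence $g\le r'$ on $\MS^j_{\ep,r}$, and \eqref{eq:incl} applies to this set.

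We sort the points by the planes $V_x$ and use Lemma \ref{lem:cone} in balls of radius $r_1/2$. It follows that a $\rho$-separated subset of the spatial projection has at most $Cr_1^{-n-1}\rho^{-j}\le\ep^{-C}\rho^{-j}$ points. So the relevant part of $\MS^j_{\ep,r}$ is covered by $\ep^{-C}\rho^{-j}$ parabolic balls of radius $\rho$.

Fix a small $\ep_0=\ep_0(n,\alpha,\Lambda)$. A point of $\MS^j_{\ep,r}$ is not $(k,\ep_0,s)$-cylindrical for any $k>j$ and $s\in[Cr',\rho)$. For $k<n$, this follows from \eqref{eq:dens} and \eqref{eq:incl}. For $k=n$, the local regularity theorem \cite{Wh05} would give $g\ge cs$. We apply \eqref{eq:FL}, with parameter $\ep_0$, to the flow rescaled by $1/\rho$. Each of the balls then contributes volume at most $C\rho^jr'^{\,n+3-j}$. Summing over the balls gives (b).
\end{proof}

\section{Proof of Theorem \ref{thm:example}}\label{sec:ex}

We perturb a cylinder by a small wave of high frequency $k$, and show that each crest produces points of $\MS^j_\ep$. Let $m=n-1-j\ge1$, let $k$ be a large integer, and put $\eta=e^{-100k^2}$ and $\ep=\eta^4$. By monotonicity in $\ep$, it suffices to obtain measure at least $ck$ for these values.

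\textbf{Step 1}: \emph{A periodic flow.} In $\R^{m+1}\times\R$, consider the flow $\{|x|^2=-2mt+\psi(y,t)\}$ with $\psi(y,-3)=\eta\cos ky$. Its equation is
\[
\psi_t-\psi_{yy}=-\frac{\psi_y^2(2+\psi_{yy})}{4(\psi-2mt)+\psi_y^2}.
\]
As long as $\|\psi\|_{C^{4,1/2}}\le c|t|$, the right side has $C^{2,1/2}$-norm in $y$ at most $C\|\psi\|^2_{C^{4,1/2}}/|t|$. Schauder estimates in the space variable and a continuity argument therefore give
\begin{equation}\label{eq:psi}
\psi=\eta e^{-k^2(t+3)}\cos ky+O(\eta^{1.2})\quad\text{in } C^4,\qquad -3\le t\le-\eta^{3/4}.
\end{equation}
Note that $\eta e^{-3k^2}=\eta^{1.03}$. Let $u$ be the arrival time and $X_0=(0,u(0))$. Comparison with cylinders gives $|u+|x|^2/(2m)|\le\eta$. Put $s_*^2=2\eta^{3/4}$. We claim:
\begin{enumerate}[label=(\roman*)]
\item for $s_*\le s\le1$, all $m+1$ principal curvatures of $M_{u(0)-s^2}/s$ at $y=0$ exceed $\eta^{1.1}$;
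\item $\Theta(X_0,s_*^2)<\Theta_{j+1}-\eta^{3.2}$.
\end{enumerate}

Property (i) follows at once from \eqref{eq:psi}. For (ii), write $M_{u(0)-s_*^2}/s_*$ as $\{|x|^2=2m(1+\varphi(y))\}$. The function $\varphi$ is even, and $|\varphi|+|\varphi'|\le C\eta^{1/4}$. By \eqref{eq:psi},
\[
\varphi=a-\beta(y^2-2)+\varphi_1,\qquad |a|\le C\eta^{1/4},\quad c\eta^{1.03}\le\beta\le\eta,\quad |\varphi_1|+|\varphi_1'|\le\eta^{1.7}(1+y^4).
\]
Let $y$ be Gaussian with variance $2$. Then
\begin{align*}
\frac{\Theta(X_0,s_*^2)}{\Theta_{j+1}}
&=\E\Big[(1+\varphi)^{m/2}e^{-m\varphi/2}\Big(1+\frac{m\varphi'^2}{2(1+\varphi)}\Big)^{1/2}\Big]\\
&=1+\frac m4\E[\varphi'^2-\varphi^2]+m\,\E\Big[\frac{\varphi^3}6-\frac{\varphi\varphi'^2}4\Big]+O(a^4+\eta^4).
\end{align*}
The function $y^2-2$ lies in the kernel of the quadratic term. Also $\E(y^2-2)^3=64$ and $\E[y^2(y^2-2)]=8$. Absorbing the mixed terms into $-ma^2/4$, we find that the ratio is at most
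\[
1-\tfrac m8a^2-\tfrac83m\beta^3+C\eta^{3.4}.
\]
Since $\beta^3\ge c\eta^{3.09}$, this proves (ii).

\textbf{Step 2}: \emph{Closed flows.} For large $R$, keep the initial hypersurface on $\{|y|\le R\}$, cut off the perturbation, and close both ends with fixed convex caps. If $j\ge1$, rotate the result by substituting $|x'|-R^2$ for $x_1$, where $x'\in\R^{j+1}$. We obtain closed mean-convex hypersurfaces in $\R^{n+1}$ whose noncollapsing constant and entropy are controlled by $n$ alone.

Let $u_R$ be their arrival times, in coordinates centered at a point corresponding to $(x,y)=0$. The periodic flow is strictly mean-convex, so it does not fatten. By the stability of viscosity solutions, $u_R$ converges locally uniformly to $u$, extended constantly along $\R^j$. The flows converge smoothly for $t\le-\eta^{3/4}$.

As $u$ is close to a cylinder, a rescaling of it near the origin belongs to $\UU$. By symmetry, the origin is a critical point. By (U3) and (ii), its blow-ups are cylinders with axis of dimension at most $j$, hence with axis $\R^j$. So the origin is a strict local maximum of $u$ in the variables $(x,y)$. By rotational symmetry, $u_R$ has local maximum points converging to the origin. The corresponding singular points $X_R$ inherit (i) and (ii) when $R$ is large.

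We check that $X_R$ is not $(j',\ep,s)$-cylindrical for any $j'>j$ and $s<1$. For $s\ge s_*$, property (i) gives $n-j$ principal curvatures larger than $C\ep$, while an $\ep$-graph over a cylinder with a $j'$-dimensional axis has at most $n-j'$. For $s\le s_*$, property (ii) gives $\sqrt2\le\Theta(X_R,s^2)<\Theta_{j+1}-\eta^{3.2}$, which is incompatible with \eqref{eq:dens}. Hence $X_R\in\MS^j_\ep$.

The same holds along the orbit of $X_R$, which for $j\ge1$ is a $j$-sphere of radius about $R^2$. It also holds near each crest $y\in(2\pi/k)\mathbb Z$ with $|y|\le1/2$. These crests give at least $ck$ disjoint orbits, each of which meets $\pball(X_R,1)$ in $\mathscr H^j_P$-measure at least $c$. After shifting the initial time to $0$, we have $\tf(X_R)>2$. This completes the proof of Theorem \ref{thm:example}. \qed

\begin{thebibliography}{CHN13}

\bibitem[An90]{An} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

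\bibitem[ADS19]{ADS} S. Angenent, P. Daskalopoulos and N. Sesum, \emph{Unique asymptotics of ancient convex mean curvature flow solutions}, J. Differential Geom. 111 (2019), 381--455.

\bibitem[BL25]{BL} R. Bamler and Y. Lai, \emph{The PDE-ODI principle and cylindrical mean curvature flows}, arXiv:2512.25050.

\bibitem[BPR06]{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem[BC19]{BC} S. Brendle and K. Choi, \emph{Uniqueness of convex ancient solutions to mean curvature flow in $\R^3$}, Invent. Math. 217 (2019), 35--76.

\bibitem[CHN13]{CHN} J. Cheeger, R. Haslhofer and A. Naber, \emph{Quantitative stratification and the regularity of mean curvature flow}, Geom. Funct. Anal. 23 (2013), 828--847.

\bibitem[CGG91]{CGG} Y.-G. Chen, Y. Giga and S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991), 749--786.

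\bibitem[CM15]{CM15} T. Colding and W. Minicozzi, \emph{Uniqueness of blowups and {\L}ojasiewicz inequalities}, Ann. of Math. 182 (2015), 221--285.

\bibitem[CM16a]{CM16a} T. Colding and W. Minicozzi, \emph{The singular set of mean curvature flow with generic singularities}, Invent. Math. 204 (2016), 443--471.

\bibitem[CM16b]{CM16b} T. Colding and W. Minicozzi, \emph{Differentiability of the arrival time}, Comm. Pure Appl. Math. 69 (2016), 2349--2363.

\bibitem[DHS26]{DHS} J. M. Daniels-Holgate, O. Hershkovits and G. Sz\'ekelyhidi, \emph{Generic mean curvature flow has finitely many singularities}, arXiv:2610.12763.

\bibitem[ES91]{ES} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature I}, J. Differential Geom. 33 (1991), 635--681.

\bibitem[FHW26]{FHW} H. Fang, Y. Han and Z. Wang, \emph{Structure of singular sets for mean convex mean curvature flows}, arXiv:2612.28123.

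\bibitem[FL25]{FL} H. Fang and Y. Li, \emph{Volume estimates for the singular sets of mean curvature flows}, arXiv:2504.09811.

\bibitem[Fr58]{Fr} A. Friedman, \emph{On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations}, J. Math. Mech. 7 (1958), 43--59.

\bibitem[GH86]{GH} M. Gage and R. Hamilton, \emph{The heat equation shrinking convex plane curves}, J. Differential Geom. 23 (1986), 69--96.

\bibitem[HK17]{HK} R. Haslhofer and B. Kleiner, \emph{Mean curvature flow of mean convex hypersurfaces}, Comm. Pure Appl. Math. 70 (2017), 511--546.

\bibitem[HJ25]{HJ} Y. Huang and W. Jiang, \emph{The bounded diameter conjecture and sharp geometric estimates for mean curvature flow}, arXiv:2510.17060.

\bibitem[Hu84]{Hu84} G. Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. 20 (1984), 237--266.

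\bibitem[Hu90]{Hu90} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), 285--299.

\bibitem[KN78]{KN} D. Kinderlehrer and L. Nirenberg, \emph{Analyticity at the boundary of solutions of nonlinear second-order parabolic equations}, Comm. Pure Appl. Math. 31 (1978), 283--338.

\bibitem[Si97]{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem[St94]{St} A. Stone, \emph{A density function and the structure of singularities of the mean curvature flow}, Calc. Var. Partial Differential Equations 2 (1994), 443--480.

\bibitem[SWX25]{SWX} A. Sun, Z. Wang and J. Xue, \emph{Regularity of cylindrical singular sets of mean curvature flow}, arXiv:2509.01707.

\bibitem[SX22]{SX} A. Sun and J. Xue, \emph{Generic mean curvature flows with cylindrical singularities}, arXiv:2210.00419.

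\bibitem[Wh97]{Wh97} B. White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. 488 (1997), 1--35.

\bibitem[Wh00]{Wh00} B. White, \emph{The size of the singular set in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. 13 (2000), 665--695.

\bibitem[Wh03]{Wh03} B. White, \emph{The nature of singularities in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. 16 (2003), 123--138.

\bibitem[Wh05]{Wh05} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. 161 (2005), 1487--1519.

\bibitem[Wh15]{Wh15} B. White, \emph{Subsequent singularities in mean-convex mean curvature flow}, Calc. Var. Partial Differential Equations 54 (2015), 1457--1468.

\bibitem[YC04]{YC} Y. Yomdin and G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.

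\end{thebibliography}

\end{document}
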